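\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\rm P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Geometry of Dynamical Trapping in Locally Activated Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Brownian particle whose diffusion coefficient $D$ changes at rate $f(D)$
on contact with one point of a line is known to freeze in finite time if the
deceleration is strong enough. We determine exactly when this happens for an
active region of arbitrary shape in any dimension $d$, described by a finite
measure of bounded potential. Trapping is possible if and only if some of the
active material lies on a compact set $K$ for which
$\int_0 V_D(K)\,\dd D/|f(D)|$ converges, where $V_D(K)$ is the mean volume of
the Wiener sausage of $K$. For $f=-D^\beta$ and a region of fractal dimension
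$d_f$, the transition occurs at $\beta_c=1+(d-d_f)/2$. The known value $3/2$
is the case $d=1$, $d_f=0$. We also locate the trapping sites, obtain the
long-time survival probability in one and two dimensions, and show that the
same integral decides whether an accelerated particle blows up.
\end{abstract}

\maketitle

Motile cells are altered by what they meet. Nutrients, antigens or lipids
collected in small parts of a tissue can change the way a cell moves long
after it has left them. The resulting motion has a memory, and a basic
question is whether a localized influence can bring it to a complete stop.

B\'enichou, Meunier, Redner and Voituriez \cite{BMRV} raised this question
with macrophages and atherosclerotic plaques in mind. In their locally
activated random walk, the diffusion coefficient of a particle on a line obeys
$\dot D=f(D)\delta(x)$. They solved the model and found that a decelerated
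particle is trapped in finite time exactly when
\begin{equation}
\label{Fbar}
\overline F\equiv\int_0^{D_0}\frac{\sqrt D}{|f(D)|}\,\dd D<\infty ,
\end{equation}
that is, for $\beta<3/2$ when $f=-D^\beta$. Meunier, Mouhot and Roux
\cite{MMR} put the model on a rigorous footing. They showed that for
$3/2\le\beta<2$ the particle converges to the origin without ever stopping,
and that a strongly accelerated particle blows up. Barnes \cite{Barnes}
studied the extinction of the noise in a reflected version. Br\'emont,
Jakuszeit, Voituriez and B\'enichou \cite{BJVB} solved the problem of an
active site on a $d$-dimensional lattice, including its trapping kinetics, and
obtained a trapping condition that is the same in every dimension.

These solutions use the fact that the walker is always activated at the same
place, so that a scalar equation suffices. A real deposit is extended and
often irregular. In the continuum with $d\ge2$ a point is never even hit. A
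lattice cannot settle the matter, because a particle that is about to stop
probes ever shorter distances. To our knowledge, no trapping criterion has
been available for a general active region.

In this letter we derive a necessary and sufficient one. It involves the mean
volume $V_D(K)$ swept by a set $K$ that diffuses rigidly, with constant
coefficient $D$, during an exponential time of mean one. Our results are as
follows. (i) A decelerated particle can be trapped if and only if a positive
amount of active material lies on a compact set $K$ with
\begin{equation}
\label{I}
I(K)\equiv\int_0^{D_0}\frac{V_D(K)}{|f(D)|}\,\dd D<\infty ,
\end{equation}
and trapping takes place exactly on such sets. A point on a line has
$V_D=2\sqrt D$, which gives back Eq.~\eqref{Fbar}. (ii) The critical exponent
varies continuously with the local dimension of the active material and does
not depend on its concentration. (iii) In one and two dimensions the tail of
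the survival probability depends on the active region only through its total
mass, under conditions stated below. (iv) The integral in Eq.~\eqref{I}, taken
at large $D$, decides whether an accelerated particle blows up.

{\it The Model.} The position $x\in\mathbb R^d$ and the diffusion coefficient
evolve according to
\begin{equation}
\label{LE}
\dot x=\sqrt{2D}\,\xi(t),\qquad \dot D=f(D)\,\mu(x),
\end{equation}
with $\xi$ a unit white noise. The function $f$ is continuous and does not
vanish for $D>0$. Starting from $D_0$, the coefficient $D$ thus moves through
$J=[D_0,\infty)$ if $f>0$ and through $J=(0,D_0]$ if $f<0$.

The active material is a positive measure $\mu$ of total mass $0<m<\infty$.
Let $G_\lambda$ be the kernel of $(\lambda-\Delta)^{-1}$, and let
$h_\lambda=G_\lambda\mu$ be the potential of $\mu$. Our only other standing
assumption is that $h_1$ is bounded. This is automatic for $d=1$. For $d\ge2$
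it holds if the mass $\mu(y,r)$ within distance $r$ of any point $y$ is at
most $cr^\alpha$, with $\alpha>d-2$. Some such condition is needed, since
Brownian motion does not hit sets of dimension less than $d-2$.

In the clock $\dd u=D\,\dd t$, the position is an ordinary Brownian motion
$B_u$ with generator $\Delta$, and Eq.~\eqref{LE} integrates to
\begin{equation}
\label{clock}
\int_{D_0}^{D}\frac{D'\,\dd D'}{f(D')}=A_u\equiv\int_0^u\mu(B_v)\,\dd v .
\end{equation}
We call $A_u$ the exposure. For singular $\mu$ we take Eq.~\eqref{clock} as
the definition of the model, with $A$ the continuous additive functional such
that
\begin{equation}
\label{Revuz}
\E_x\int_0^\infty e^{-\lambda u}\phi(B_u)\,\dd A_u=G_\lambda(\phi\mu)(x)
\end{equation}
for all $\phi\ge0$ and all starting points $x$ (Ref.~\cite{FOT}, Sec.~5.1).
For $\mu=\delta$ it is the local time. The total exposure $A_\infty$ is almost
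surely infinite for $d\le2$ \cite{RY}. For $d\ge3$ it has the finite mean
$h_0(x)$.

Equation~\eqref{clock} gives $D$ as a function $\cD(A_u)$ as long as $A_u<L$,
where
\begin{equation}
\label{LT}
L=\int_J\frac{D\,\dd D}{|f(D)|},\qquad
T=\int_0^\infty\frac{\one\{A_u<L\}}{\cD(A_u)}\,\dd u .
\end{equation}
Here $T$ is the physical time at which $D$ reaches $0$ or $\infty$. Trapping,
or blow-up, means $T<\infty$.

Let $\tau_\ell=\inf\{u:A_u>\ell\}$ and $Y_\ell=B_{\tau_\ell}$, and define for
$\lambda\ge0$
\begin{equation*}
Q^\lambda_\ell\phi(x)=\E_x\big[e^{-\lambda\tau_\ell}\phi(Y_\ell);\,
\tau_\ell<\infty\big].
\end{equation*}
We use three properties of this time change.

(a) The operators $Q^\lambda_\ell$, $\ell\ge0$, form a strongly continuous
semigroup of self-adjoint contractions of $L^2(\mu)$ (Ref.~\cite{FOT},
Theorem 6.2.1, applied to Brownian motion killed at rate $\lambda$). By
Eq.~\eqref{Revuz},
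$\int_0^\infty Q^\lambda_\ell\phi\,\dd\ell=G_\lambda(\phi\mu)$.

(b) For every $x$ and $\ell>0$, the law of $Y_\ell$ on $\{\tau_\ell<\infty\}$
has the same null sets as $\mu$. Indeed, by (a) the resolvent has a strictly
positive density with respect to $\mu$. For a symmetric Markov process,
absolute continuity of the resolvent implies that of the transition function
(Ref.~\cite{FOT}, Theorem 4.2.4; see also \cite{CF}). Conversely, an
irreducible self-adjoint positivity-preserving semigroup maps each nonzero
$\phi\ge0$ to an almost everywhere positive function at all positive times
\cite{Simon}. This applies from any $x$ after restarting at a small level
$\ell'$ with $\PP_x(\tau_{\ell'}<\infty)>0$.

(c) Almost surely, $\tau$ does not jump at a given $\ell>0$. For a start
distributed as $\mu$ this holds for all but countably many $\ell$. Restarting
at a suitable earlier level and using (b) gives it for all $\ell$ and $x$.

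The geometry enters through two quantities. With $\sigma_K$ the first time at
which $B$ is in the compact set $K$, they are
\begin{equation*}
V_D(K)=\int\dd x\,\E_x e^{-\sigma_K/D},\qquad
\rho_D=(1-D\Delta)^{-1}\mu .
\end{equation*}
The first is the swept volume introduced above. The second,
$\rho_D=h_{1/D}/D$, is the density of $\mu$ smoothed over a distance
$\sqrt D$.

The product $C_\lambda(K)=\lambda V_{1/\lambda}(K)$ is the classical
$\lambda$-capacity \cite{Spitzer,FOT}. It increases with $\lambda$. It is the
mass of a measure $e_K$ on $K$ with $G_\lambda e_K\le1$. It is also at least
$\nu(K)^2/\int G_\lambda\nu\,\dd\nu$ for every finite measure $\nu\ne0$ on
$K$. These facts give
\begin{equation}
\label{V}
\int_K\frac{\dd\mu}{\rho_D}\le V_D(K)\le\frac{m}{\inf_K\rho_D}.
\end{equation}
The upper bound follows from
$m\ge\int G_\lambda e_K\,\dd\mu=\int h_\lambda\,\dd e_K$ with $\lambda=1/D$.
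For the lower bound, take $\nu=\mu/h_\lambda$ on $K$. Then
$2/[h_\lambda(x)h_\lambda(y)]\le h_\lambda(x)^{-2}+h_\lambda(y)^{-2}$ shows
that $\int G_\lambda\nu\,\dd\nu\le\nu(K)$.

{\it Laplace Transform.} Let $\gamma$ be continuous and monotone on a finite
interval $(0,a)$, with a positive lower bound. Let $\gamma(0)\le\infty$ be its
limit at $0$, and set
\begin{equation*}
\Theta=\int_0^\infty\gamma(A_u)\,\one\{A_u<a\}\,\dd u .
\end{equation*}
Cut $[0,a)$ into $n=2^k$ slabs of width $\epsilon$, and replace $\gamma$ on
the $j$th slab by its infimum $\lambda_j$. The resulting approximations
increase to $\Theta$. For bounded $\phi$, property (c) and the strong Markov
property give
\begin{equation}
\label{product}
\E_x\big[e^{-\Theta}\phi(Y_a)\big]=\lim_{n\to\infty}
Q_\epsilon^{\lambda_1}\cdots Q_\epsilon^{\lambda_n}\phi(x).
\end{equation}
The choice $\gamma=s/\cD$, with $a\uparrow L$, turns $\Theta$ into $sT$.

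For $\mu=\delta$, each factor is the number $e^{-2\epsilon\sqrt{\lambda_j}}$,
and one recovers the transform $e^{-2\sqrt s\,\overline F}$ of
Ref.~\cite{BMRV}. For a smooth surface, $Q^\lambda$ is generated by a
Dirichlet-to-Neumann operator, as in Grebenkov's theory of surface encounters
at constant $D$ \cite{Grebenkov}. In general the factors do not commute, so we
bound the product instead of computing it.

Suppose that $\mu$ is carried by a compact set $K$, and let
$\langle\cdot\rangle$ denote the average for a start drawn from $\mu/m$. We
claim that
\begin{subequations}
\label{bounds}
\begin{align}
\langle e^{-\Theta}\rangle&\le
\exp\Big[-\int_0^a\frac{\dd\ell}{\sup_Kh_{\gamma(\ell)}}\Big],\label{up}\\
1-\langle e^{-\Theta}\rangle&\le
\frac1m\int_0^aC_{\gamma(\ell)}(K)\,\dd\ell .\label{low}
\end{align}
\end{subequations}
By the Schur test, $\phi\mapsto G_\lambda(\phi\mu)$ has norm at most
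$\sup_Kh_\lambda$ in $L^2(\mu)$. Property (a) and the spectral theorem then
give $\|Q^\lambda_\epsilon\|\le\exp(-\epsilon/\sup_Kh_\lambda)$. Since
$\sup_Kh_\lambda$ is convex, hence continuous, in $\lambda$,
Eq.~\eqref{product} yields Eq.~\eqref{up}.

For Eq.~\eqref{low}, let $\zeta$ be an independent exponential time of rate
$\lambda$, and put
$\psi_\lambda(y)=1-Q^\lambda_\epsilon1(y)=\PP_y(A_\zeta\le\epsilon)$. Then
\begin{align*}
\int\psi_\lambda\,\dd\mu
&=\lambda\int\dd x\,\E_x\int_0^\zeta\psi_\lambda(B_u)\,\dd A_u\\
&=\lambda\int\dd x\,\E_x\min(A_\zeta,\epsilon)\le\epsilon\,C_\lambda(K).
\end{align*}
The first equality is Eq.~\eqref{Revuz} integrated over $x$. In the second,
the Markov property replaces $\psi_\lambda(B_u)$ by
$\one\{A_\zeta-A_u\le\epsilon\}$. The inequality holds because $A_\zeta=0$
unless $\sigma_K<\zeta$. By (a), the law of the position at the start of each
slab is at most $\mu/m$. Applying $1-\prod z_j\le\sum(1-z_j)$, valid for
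$0\le z_j\le1$, to the slabs that are reached gives the bound
$m^{-1}\sum_j\epsilon\,C_{\lambda_j}(K)$, and hence Eq.~\eqref{low}.

We shall also need the behavior at large $D$ when $\mu$ has compact support
$K$. For $d=1$, $G_\lambda=e^{-\sqrt\lambda|x-y|}/(2\sqrt\lambda)$. For $d=2$,
$G_\lambda=G_1+(4\pi)^{-1}\ln(1/\lambda)+O(1)$ on bounded sets as
$\lambda\to0$. With Eq.~\eqref{V}, it follows that as $D\to\infty$, uniformly
in $y\in K$,
\begin{equation}
\label{large}
V_D(K)\sim\frac m{\rho_D(y)}\sim
\begin{cases}2\sqrt D,&d=1,\\ 4\pi D/\ln D,&d=2.\end{cases}
\end{equation}
For $d\ge3$, the bounds $h_1\le h_{1/D}\le h_0$ show that $V_D(K)/D$ stays
between two positive constants at large $D$.

{\it Accelerated Particle, $f>0$.} Let $\mu$ have compact support $K$. Then
{\it blow-up has positive probability if and only if}
\begin{equation}
\label{blow}
\int_{D_0}^\infty\frac{V_D(K)}{f(D)}\,\dd D<\infty ,
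\end{equation}
{\it and for $d\le2$ it is then certain.}

For $d\ge3$, condition \eqref{blow} is equivalent to $L<\infty$. The exposure
is eventually constant, so blow-up occurs exactly when it reaches $L$. By (b),
this has positive probability whenever $L$ is finite.

For $d\le2$, start from $\mu/m$ and use Eqs.~\eqref{bounds} with
$\gamma=1/\cD$, $\dd\ell=D\,\dd D/f$ and $a\uparrow L$. If the integral
\eqref{blow} diverges, Eqs.~\eqref{up} and \eqref{large} give
$\langle e^{-T}\rangle=0$. If it converges, Eq.~\eqref{low} shows that the
blow-up probability tends to one as $D_0\to\infty$. But this probability does
not depend on $D_0$. Any larger value of $D$ is reached in finite time, and by
(a) the position at that moment again has the law $\mu/m$. The probability
therefore equals one. Property (b) extends both conclusions to every starting
point.

In the plane, for instance, $f=D^2$ produces no blow-up, while
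$f\sim D^2(\ln D)^\eta$ does for every $\eta>0$.

{\it Decelerated Particle, $f<0$.} The fine structure of $\mu$ now matters,
and we no longer assume compact support. We say that the particle
{\it settles} if $L<\infty$ and $\tau_L<\infty$. Its position then converges
to $Y_L$ and $D$ tends to zero, but this may take an infinite time.

Call a compact set {\it small} if it satisfies Eq.~\eqref{I}. This notion
depends on $f$, but not on $\mu$ or $D_0$. Among the countable unions of small
sets choose one, $\cT$, of largest $\mu$-measure. It is obtained as the union
of a maximizing sequence, and it contains every small set up to a $\mu$-null
set. Our main result is the following.

{\it From any starting point, almost surely, the particle is trapped if and
only if it settles at a point of $\cT$. Trapping has positive probability if
and only if $\mu(K)>0$ for some small set $K$. For $d\le2$ it is certain if
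and only if $\mu(\cT)=m$.}

If $L=\infty$, then $T=\infty$ because $\cD\le D_0$. Also
$I(K)\ge L\,C_{1/D_0}(K)$, which by Eq.~\eqref{V} is infinite whenever
$\mu(K)>0$. The result thus holds in this case, and we assume $L<\infty$ for
the rest of the proof.

We begin by reversing time, a device used for a single point in
Ref.~\cite{MMR}. Put $g(\ell)=1/\cD(L-\ell)$ for $0<\ell<L$, with
$g(0)=\infty$ and $g(\ell)=0$ for $\ell\ge L$. This function is nonincreasing,
and
\begin{equation}
\label{Ig}
I(K)=\int_0^LC_{g(\ell)}(K)\,\dd\ell .
\end{equation}
Define
\begin{equation*}
R=\int_0^\infty g(A_u)\,\dd u,\qquad w(y)=\E_y\,e^{-R}.
\end{equation*}
One may think of $R$ as the time that a frozen particle needs to regain the
coefficient $D_0$. The products \eqref{product} for $sT$ and $sR$ contain the
same self-adjoint factors in opposite orders, so that
\begin{equation*}
\int\mu(\dd x)\,\E_x\big[e^{-sT}\phi(Y_L)\big]
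=\int\mu(\dd y)\,\phi(y)\,\E_y\,e^{-sR}.
\end{equation*}
Write $\PP_\mu=\int\mu(\dd x)\PP_x$. Letting $s\to0$, and using separately the
symmetry of $Q^0_L$, we obtain
\begin{subequations}
\label{reverse}
\begin{align}
\PP_\mu(T<\infty,\,Y_L\in\dd y)&=\PP_y(R<\infty)\,\mu(\dd y),\label{revT}\\
\PP_\mu(\tau_L<\infty,\,Y_L\in\dd y)&=\PP_y(\tau_L<\infty)\,\mu(\dd y).
\end{align}
\end{subequations}
Note that $T$ and $R$ are both at least $\tau_L/D_0$.

Next we show that small sets trap. Let $K$ be small with $\mu(K)>0$, and let
$R_a$ be the part of $R$ accumulated while $A_u<a$. Restricting $\mu$ to $K$
lowers the exposure and so can only increase $R_a$. Equation~\eqref{low} for
the restricted measure therefore gives
\begin{equation*}
\int_K\mu(\dd y)\,\PP_y(R_a=\infty)\le\int_0^aC_{g(\ell)}(K)\,\dd\ell .
\end{equation*}
The right side vanishes as $a\to0$. Hence, from $\mu$-almost every $y\in K$,
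almost surely $R_a<\infty$ for some $a>0$. Since $R\le R_a+g(a)\tau_L$, the
two measures in Eqs.~\eqref{reverse} agree on $K$, and thus on $\cT$. Under
$\PP_\mu$, a particle that settles in $\cT$ does so in finite time.

The converse rests on the inequality
\begin{equation}
\label{key}
I(K)\le\frac{m}{\inf_Kw},
\end{equation}
which we now prove for every compact $K$ with $\inf_Kw>0$. The idea is that
$I(K)$ can be read off from the lengths of disjoint intervals, all of which
must fit within the total exposure. As in random covering problems
\cite{Shepp}, the intervals are generated by Poisson points.

Scatter marks $(u,z)$ in the quadrant $u,z>0$ as a Poisson process of unit
density, independent of $B$. Call a time $v$ {\it free} if there is no mark
with $u>v$ and $z<g(A_u-A_v)$. Given the path and the marks up to a finite
stopping time $\sigma$, that time is free with probability $w(B_\sigma)$.

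Fix $0<\ell<L$. The marks with $z<g(\ell)$ arrive at rate $\lambda=g(\ell)$.
Consecutive arrival times delimit cells $[u_1,u_2)$. Call a cell {\it good} if
$B$ visits $K$ during it and the first such visit is a free time. Let
$N_U(\ell)$ be the number of good cells contained in $[0,U]$. We claim that,
for every realization,
\begin{equation}
\label{pack}
\int_0^LN_U(\ell)\,\dd\ell\le A_U .
\end{equation}

To see this, let $Z$ be the closure of $\{A_v:v\le U,\ v\text{ free}\}$.
Consider a good cell $[u_1,u_2)\subset[0,U]$. If $v$ is a free time in it, the
mark $(u_2,z)$ satisfies $g(A_{u_2}-A_v)\le z<g(\ell)$, so that
$A_{u_2}-A_v>\ell$. The supremum $b$ of $A_v$ over these free times therefore
lies in $Z$ and obeys
\begin{equation*}
A_{u_1}\le b\le A_{u_2}-\ell .
\end{equation*}
Free times before $u_2$ have $A_v\le b$, and all other times have
$A_v\ge b+\ell$. Thus $b$ is the left end of a component of
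$(0,A_U)\setminus Z$ of length at least $\ell$. Different cells give different
values of $b$, because the intervals $[A_{u_1},A_{u_2})$ are disjoint. So
$N_U(\ell)$ is at most the number of components of length at least $\ell$. The
set $Z$ does not depend on $\ell$, and the integral of this number over $\ell$
is the total length of the components. This proves Eq.~\eqref{pack}.

Now average Eq.~\eqref{pack} and integrate the starting point over
$\mathbb R^d$. By Eq.~\eqref{Revuz}, the right side becomes $mU$. On the left,
cells open at rate $\lambda$ and Lebesgue measure is invariant for $B$. With
$\zeta$ the first arrival time, $\int\dd x\,\E_xN_U(\ell)$ therefore equals
\begin{equation*}
\lambda\int_0^U\!\dd u\int\!\dd x\,
\PP_x(\sigma_K<\zeta\le U-u,\ \sigma_K\text{ free}).
\end{equation*}
After division by $U$, this tends as $U\to\infty$ to
\begin{equation*}
\lambda\int\dd x\,\E_x\big[e^{-\lambda\sigma_K}w(B_{\sigma_K})\big]
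\ge C_\lambda(K)\inf_Kw .
\end{equation*}
Fatou's lemma in $\ell$ and Eq.~\eqref{Ig} give Eq.~\eqref{key}.

Suppose that $w>0$ on a set of positive $\mu$-measure outside $\cT$. By inner
regularity, this set contains a compact $K$ with $\mu(K)>0$ and $\inf_Kw>0$.
Then $K$ is small by Eq.~\eqref{key}, which contradicts the maximality of
$\cT$. Hence $R=\infty$ almost surely from $\mu$-almost every $y\notin\cT$. By
Eq.~\eqref{revT}, no trapping occurs outside $\cT$ under $\PP_\mu$.

Finally, start from an arbitrary point. If $\tau_{L/2}=\infty$, the particle
neither settles nor is trapped. Otherwise it reaches the coefficient
$\cD(L/2)$ in finite time, at a position whose law is absolutely continuous
with respect to $\mu$ by (b). What we have proved applies from there and gives
the first assertion. The other two follow from (b), together with the fact
that $\tau_L<\infty$ almost surely for $d\le2$. The proof is complete.

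{\it Critical Exponents.} The set $\cT$ depends on $\mu$ only through its null
sets. Multiplying the concentration by a bounded positive function can change
how often and how quickly the particle is trapped, but not whether or where it
can be trapped.

Explicit thresholds follow from Eq.~\eqref{V}. Its lower bound, integrated
against $\dd D/|f|$, shows that
\begin{equation}
\label{necessary}
\int_0^{D_0}\frac{\dd D}{|f(D)|\,\rho_D(y)}<\infty
\quad\text{for $\mu$-almost all $y\in\cT$}.
\end{equation}
Its upper bound shows that $K$ is small if the same integral converges with
$\inf_K\rho_D$ in place of $\rho_D(y)$. To evaluate $\rho_D$, write
$G_1(x,y)=k(|x-y|)$, so that
\begin{equation}
\label{rho}
\rho_D(y)=D^{-d/2}\int_0^\infty\mu(y,z\sqrt D)\,|k'(z)|\,\dd z .
\end{equation}
Here $k'(z)=O(z^{1-d})$ at small $z$, and $k'$ decays exponentially. An upper
or lower bound of order $r^\alpha$ on $\mu(y,r)$ at small $r$, with
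$\alpha>d-2$, thus gives a corresponding bound of order $D^{(\alpha-d)/2}$ on
$\rho_D(y)$.

Consider first a {\it regular} region of dimension $d_f>d-2$. By this we mean
that $\mu$ has compact support, on which $\mu(y,r)/r^{d_f}$ lies between two
positive constants for $r\le1$. The two tests then coincide, and trapping is
possible if and only if
\begin{equation}
\label{regular}
\int_0^{D_0}\frac{D^{(d-d_f)/2}}{|f(D)|}\,\dd D<\infty .
\end{equation}
In that case the whole support is small. For $f=-D^\beta$ the condition reads
\begin{equation}
\label{betac}
\beta<\beta_c=1+\frac{d-d_f}{2}.
\end{equation}
A patch of positive volume has $\beta_c=1$. A membrane has $\beta_c=3/2$ in
any dimension. Sparser sets in $d\ge2$ have thresholds that approach $2$.

For an arbitrary $\mu$ and $f=-D^\beta$, each point has its own threshold,
\begin{equation}
\label{betay}
\beta_c(y)=1+\liminf_{D\to0}\frac{\ln\rho_D(y)}{\ln(1/D)} .
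\end{equation}
More precisely, $\{\beta_c(y)>\beta\}\subset\cT\subset\{\beta_c(y)\ge\beta\}$
up to null sets. Indeed, if $\beta_c(y)>\beta$, then for some integer $n$ we
have $\rho_D(y)\ge D^{1-\beta-1/n}/n$ on $J$. Every compact set of points with
the same $n$ is small. If $\beta_c(y)<\beta$, then
$\rho_{D_n}(y)\le D_n^{1-\beta}$ along a sequence $D_n\to0$. Since $D\rho_D$
increases with $D$, each interval $[D_n/2,D_n]$ contributes at least a fixed
amount to the integral \eqref{necessary}, which therefore diverges.

Where the local dimension $\lim_{r\to0}\ln\mu(y,r)/\ln r$ exists and exceeds
$d-2$, Eq.~\eqref{rho} shows that $\beta_c(y)$ is given by Eq.~\eqref{betac}
with this dimension in place of $d_f$. The dimension of the support can thus
be misleading. The binomial measure with weights $p$ and $1-p$ fills a whole
segment. However, its local dimension almost everywhere is the information
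dimension $d_1=-p\log_2p-(1-p)\log_2(1-p)$ \cite{Falconer}. Its threshold is
therefore $(3-d_1)/2$, which takes every value in $[1,3/2)$ as $p$ varies.

On the line the criterion is explicit even at threshold. If the bounded gaps
of $K$ have lengths $l_j$ and $|K|$ is its length, solving $D\phi''=\phi$ in
each gap gives
\begin{equation}
\label{line}
V_D(K)=|K|+2\sqrt D\,\Big[1+\sum_j\tanh\frac{l_j}{2\sqrt D}\Big].
\end{equation}
Each gap contributes an amount comparable to $\min(l_j,\sqrt D)$. Every
compact set is thus small for $\beta<1$, and no nonempty one is small for
$\beta\ge3/2$. In between, $K$ is small if and only if $|K|=0$ and
\begin{equation*}
\begin{cases}
\sum_jl_j\ln(1/l_j)<\infty,&\beta=1,\\[2pt]
\sum_jl_j^{\,3-2\beta}<\infty,&1<\beta<3/2 .
\end{cases}
\end{equation*}
These are the Beurling--Carleson sets of complex analysis and their power-law
variants. At $\beta=1$, the measures that never trap are those that give no
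mass to such sets. On the circle, the same condition appears in the
Korenblum--Roberts theorem on cyclic inner functions \cite{KR}. Splitting a
measure along countable unions of these sets is standard in that subject,
where Eq.~\eqref{necessary} has a one-dimensional counterpart
(Ref.~\cite{IN}, Theorem 3.6).

Mixed regions display a regime that a single point does not have. Let $\mu$ be
the sum of a point mass and a uniform segment, with $1\le\beta<3/2$. Then
$\cT$ consists of the point alone, up to a null set. By (b), the trapping
probability lies strictly between zero and one, although the underlying motion
is recurrent.

{\it Survival Probability.} Suppose that the support $K$ of $\mu$ is itself
small and that the start is drawn from $\mu/m$. For $d=2$, suppose also that
the region is regular. Then the probability $S(t)$ that $T>t$ satisfies
\begin{equation}
\label{survival}
S(t)\sim
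\begin{cases}
\dfrac{2\overline F}{m\sqrt{\pi t}},&d=1,\\[10pt]
\dfrac{4\pi L}{m\ln t},&d=2,
\end{cases}
\qquad t\to\infty .
\end{equation}
The reason is that the two bounds \eqref{bounds}, with $\gamma=s/\cD$ and
$a=L$, merge as $s\to0$.

For $d=1$ we have $h_\lambda\le m/(2\sqrt\lambda)$, and the bounds give
\begin{equation*}
1-e^{-2\sqrt s\,\overline F/m}\le1-\langle e^{-sT}\rangle
\le\frac sm\int_0^{D_0}\frac{V_{D/s}(K)}{|f(D)|}\,\dd D .
\end{equation*}
By Eq.~\eqref{line}, $\sqrt s\,V_{D/s}(K)$ decreases from $V_D(K)$ to
$2\sqrt D$ as $s$ goes from $1$ to $0$. Dominated convergence yields
$1-\langle e^{-sT}\rangle\sim2\sqrt s\,\overline F/m$.

For $d=2$, Eq.~\eqref{large} shows that both $C_{s/D}(K)/m$ and
$1/\sup_Kh_{s/D}$ behave as $4\pi/[m\ln(1/s)]$ at fixed $D$. Fatou's lemma
then handles Eq.~\eqref{up}. For Eq.~\eqref{low} we need a dominating
function. Put $\kappa=d_f/2$. Equations~\eqref{V} and \eqref{rho} give
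$C_\lambda(K)\le c(1+\lambda^\kappa)$. For small $s$, it follows that
\begin{equation*}
\ln(1/s)\,C_{s/D}(K)\le c'(1+D^{-\kappa}).
\end{equation*}
When $D\ge\sqrt s$, this comes from $C_{s/D}\le C_{\sqrt s}$ and
Eq.~\eqref{large}. When $D<\sqrt s$, it comes from $\ln(1/s)\le2\ln(1/D)$ and
the boundedness of $s^\kappa\ln(1/s)$. The right side is integrable against
$D\,\dd D/|f|$ by Eq.~\eqref{regular}. Hence
$1-\langle e^{-sT}\rangle\sim4\pi L/[m\ln(1/s)]$. In both dimensions,
Karamata's Tauberian theorem \cite{Feller}, applied to the monotone function
$S$, gives Eq.~\eqref{survival}.

To summarize, the trapping transition of a locally activated walk is governed,
in any dimension and for any finite active measure of bounded potential, by
the volume of a Wiener sausage. The short-distance geometry of the active
material fixes whether and where the particle stops. Under the conditions of
Eq.~\eqref{survival}, only its total mass enters the long-time kinetics. We
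have not treated infinite total mass, regions with different functions $f$, or
the distribution of the position at a fixed time.

For the picture of plaque formation that motivated the model, this separates
two roles of the lipids. At fixed $f$, adding lipid to an existing deposit
affects the kinetics of arrest but cannot move the threshold. Concentrating
the same amount on a set of lower dimension does move it, and can arrest cells
that a diffuse deposit would only slow down.

\end{document}
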